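# Logarithmic Switching Cost for Memoryless Worker-Task Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In memoryless worker-task assignment, $w$ workers must cover a multiset of $w$ tasks from $[t]$, using an assignment that depends only on the current multiset. The switching cost is the largest number of workers that move when one task is replaced. Determining its optimal value has been open since the problem was introduced in 2017. The best known upper bound is $O(\log w\log(wt))$, due to Berger et al. (ICALP'22). We improve this to $O(\log w)$ whenever $t$ is at most a fixed tower of exponentials in $w$, which is optimal as soon as $t=\Omega(w)$. For unrestricted $t$ we lose only a factor $O(\log^*t)$. We also prove a lower bound of $\Omega(\log\log t)$ that holds however greatly the workers outnumber the tasks. We give applications to deterministic history-independent allocation and to embedding sparse vectors into Hamming space.

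## 1 Introduction

Consider a team of workers facing demands that change one unit at a time. The workers see the current demands, but they can neither communicate nor remember the past. Each must therefore choose a task as a fixed function of the demands. We want all demands to be met, and few workers to move after each change.

Su, Su, Dornhaus and Lynch [SSDL17] introduced this problem to model the division of labor in ant colonies. It has since been linked to swarm robotics [SW20], metric embeddings [BKP+22] and history-independent data structures [Kus23, LLYZ23]. To state it formally, call two multisets *adjacent* if one arises from the other by replacing a single element.

**Definition 1.1.** An *assignment function with switching cost $D$* maps every multiset $T$ of $w$ tasks from $[t]$ to a function $\phi_T:[w]\to[t]$, subject to the following.

- **(P1) (Demands)** Each task $\tau$ receives as many workers as its multiplicity, or *demand*, in $T$.
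- **(P2) (Switching)** If $T$ and $T'$ are adjacent, then $\phi_T$ and $\phi_{T'}$ differ on at most $D$ workers.

We write $s(w,t)$ for the least achievable $D$.

Assigning workers in sorted order gives $s(w,t)\le\min\{w,t-1\}$ [SSDL17]. Su and Wein [SW20] proved a lower bound of $3$ for $w\ge3$ and $t\ge5$, and of $4$ for very large $t$. Berger, Kuszmaul, Polak, Tidor and Wein [BKP+22] obtained the upper bound $O(\log w\log(wt))$, along with an explicit polylogarithmic construction. They also showed that $s(w,t)=w$ once $t$ is a tower of height $\Omega(w)$. This left the dependence on $t$ somewhere between $\log^*t$ and $\log t$.

Later work addressed lower bounds. Kuszmaul [Kus23] proved a nearly logarithmic one, and a result of Li, Liang, Yu and Zhou [LLYZ23, §9.2] yields $s(w,t)=\Omega(\log w)$ for $t>3w$. A random assignment function moves $O(\log w)$ workers in expectation on each *fixed* adjacent pair [BKP+22]. In the worst case, however, a quadratic gap remained even for $t=\Theta(w)$, and for $t=2^w$ no sublinear bound was known. Can one function achieve logarithmic cost on *all* pairs?

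### 1.1 Our Contribution

Let $\mathrm{tow}_0(w)=w$ and $\mathrm{tow}_{\ell+1}(w)=2^{\mathrm{tow}_\ell(w)}$. Our main result determines the optimal switching cost from $t=\Omega(w)$ up to any fixed tower.

**Theorem 1.2.** Fix $c>0$ and $\ell\ge1$. For all $w,t\ge2$ with $cw\le t\le \mathrm{tow}_\ell(w)$, we have $s(w,t)=\Theta(\log w)$.

This follows from two bounds that hold for all parameters. Let $L$ be the least $\ell\ge1$ with $t\le\mathrm{tow}_\ell(w)$. Thus $L=\max\{1,\log^*t-\log^*w\}+O(1)$.

**Theorem 1.3.** For all $w,t\ge2$,
$$s(w,t)=O\Big(\frac{L}{\log(L+1)}\cdot\log w\Big).$$

**Theorem 1.4.** For all $w,t\ge4$, with $m=\min\{w,t\}$,
$$s(w,t)=\Omega\Big(\frac{\log m}{\log(2+w/t)}+\log\log m+\min\{w,L\}\Big).$$

The bounds also meet at the opposite extreme: $s(w,t)=\Theta(\min\{w,L\})$ whenever $L\ge w^{\Omega(1)}$. They do not meet for intermediate $L$, nor for $t=o(w)$; see Section 6.

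In Theorem 1.4, the first term is known for $t>3w$ [LLYZ23], and the last adapts the Ramsey argument of [BKP+22]. The new part concerns few tasks with large demands, a regime whose difficulty is discussed in [SW20]. To our knowledge, the best previous lower bound valid for arbitrarily large $w$ was $3$.

Our construction builds on the strategy of Naor, Raju, Shetty, Srinivasan, Valieva and Wajc [NRS+25] for correlated sampling. They turn a guarantee logarithmic in the dimension into one logarithmic in the set size. To do so, they hash into polynomially many buckets, solve the small instance, and treat collisions by a recursive fallback. Their analysis averages over the hash function, and our main task is to make the strategy work in the worst case.

## 2 Preliminaries

**Notation.** Logarithms are binary, and $\log^*$ is the iterated logarithm. We write $S+x$ for $S\cup\{x\}$ and $(y)_+$ for $\max\{y,0\}$. A *down-set* is a family of sets closed under taking subsets.

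**Renamings.** We view the input as a set of at most $w$ tokens with distinct names, and we shorten the names in stages.

**Definition 2.1.** A *renaming* $f$ from $U$ to $V$ specifies an injection $f_S:S\to V$ for each $S\subseteq U$ with $|S|\le w$. The images $f(S)$ must satisfy $f(S)\subseteq f(S')$ whenever $S\subseteq S'$.

Inserting $x\notin S$ therefore *creates* exactly one name, the element of $f(S+x)\setminus f(S)$. This need not be the name given to $x$. The *cost* of the insertion is the number of $y\in S$ with $f_S(y)\ne f_{S+x}(y)$. The cost of $f$ is the largest cost of an insertion.

The nesting of images is a form of the compatibility property of [BKP+22]. It makes costs add under composition.

**Observation 2.2.**

(a) If $f$ and $g$ are renamings, so is $S\mapsto g_{f(S)}\circ f_S$. Inserting $x$ costs at most its cost in $f$, plus the cost in $g$ of inserting the name that $x$ creates.

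(b) Applying renamings with disjoint targets to the parts of a fixed partition of $U$ gives a renaming. An insertion costs what it costs in its own part.

*Proof.* Images remain nested in both cases. In (a), an old token changes its final name only if $f$ changes its intermediate name, or if $g$ changes the image of that intermediate name. In (b), the other parts are unaffected. ∎

**Bounding the switching cost.** Multisets reduce to sets as in [BKP+22].

**Observation 2.3.** A renaming of cost $c$ from $[t]\times[w]$ to $[w]$ gives $s(w,t)\le2c+1$.

*Proof.* Represent a task $\tau$ of demand $d$ by the tokens $(\tau,1),\dots,(\tau,d)$, and assign to $\tau$ the workers named by these tokens. Adjacent multisets become sets $S+x$ and $S+y$ with $|S|=w-1$. All but $2c$ tokens of $S$ have the same name under $S+x$, $S$ and $S+y$. ∎

**Previous results.** We use the following two theorems, as well as Brouwer's fixed point theorem.

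**Proposition 2.4 ([AKS83]).** For every $N\ge2$ there is an explicit network of $O(\log N)$ layers of disjoint comparators that sorts any $N$ inputs.

**Proposition 2.5 (Efron–Stein inequality [Ste86]).** Let $Z$ be a bounded function of finitely many independent variables, and let $Z^{(i)}$ be its value when the $i$-th variable is resampled. Then $\mathrm{Var}(Z)\le\frac12\sum_i\mathbb E(Z-Z^{(i)})^2$.

## 3 Composed Renaming

This section proves the following theorem.

**Theorem 3.1.** For all $w\ge2$ and $\ell\ge1$, there is a renaming $f$ from $[\mathrm{tow}_\ell(w)]$ to $[w]$ with $f(S)=[|S|]$ and cost $O(\ell\log w/\log(\ell+1))$.

Since $wt\le\mathrm{tow}_L(w)^2\le\mathrm{tow}_{L+1}(w)$, Theorem 1.3 follows by Observation 2.3. Naming each token by its rank costs less than $w$, so we may assume that $w$ exceeds a large absolute constant.

### 3.1 The Construction

#### 3.1.1 Overview

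Sorting networks were used for renaming in shared memory by Alistarh et al. [AAC+14]. We observe that they are also stable: an insertion disturbs at most one old token per layer. A universe of $N$ names can thus be handled at cost $O(\log N)$. It remains to reduce $N$ to $\mathrm{poly}(w)$.

**A first attempt.** Following [NRS+25], hash the names into $w^3$ buckets and solve the problem there. As in [BKP+22], each bucket keeps its smallest token and passes the others to a further round. Unfortunately, once the hash function is fixed, the whole input may lie in one bucket. A union bound would exclude this if a $k$-token input could be described with far fewer than $k\log w$ bits. Arbitrary inputs cannot.

**A second attempt.** We can make the inputs simpler. View names as subsets of $[n]$, and apply the down-compressions of extremal set theory [Alo83, Fra83]. These form a renaming of cost at most $\log w$ whose output is a down-set, and a down-set takes only $O(\log n)$ bits per member. For $n=\mathrm{polylog}\,w$, a single hash function then settles all but a $(\log w)^{-\Omega(1)}$ fraction of the tokens. But the leftovers need to be compressed again, so this approach pays about $\log w$ in each of about $\log w/\log\log w$ rounds.

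**The full construction.** We stop compressing a name once it has recorded $O(\log\log w)$ collisions. Such names occur only where the input is crowded, and there are few such places, so the output still has a short description. A round now costs $O(\log\log w)$, and all rounds together cost $O(\log w)$.

Finally, we must reach $n=\mathrm{polylog}\,w$ in the first place. Compression replaces a name by a short list of bit positions, much as in Cole–Vishkin color reduction [CV86]. We rename these positions recursively, descending one exponential at a time.

#### 3.1.2 Algorithm Description

A *comparator* $(u,v)$ is the renaming of $\{u,v\}$ under which a lone token is named $u$, while two tokens keep their names. The first insertion creates $u$ at no cost. The second creates $v$ at cost at most one.

> **Algorithm 1: $\mathrm{Compress}_{n,b}$.** Names are subsets of $[n]$, and $1\le b\le\infty$.
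>
> For $i=1,\dots,n$: apply the comparator $(X,X+i)$ for every $X$ with $i\notin X$ and $|X\cap[i-1]|<b$. Leave all other names unchanged.

The next algorithm names tokens by ordered rooted trees. Let $V_0=[w]$, viewed as labeled one-node trees. Let $V_\ell$ consist of all finite, possibly empty, sequences $(v_1,\dots,v_j)$ over $V_{\ell-1}$. We view such a sequence as an unlabeled root with subtrees $v_1,\dots,v_j$.

> **Algorithm 2: $\mathrm{Descend}_\ell$,** from $[\mathrm{tow}_\ell(w)]$ to $V_\ell$. For $\ell=0$ it is the identity. Otherwise:
>
> 1. View names as subsets of $[N]$, where $N=\mathrm{tow}_{\ell-1}(w)$, and apply $\mathrm{Compress}_{N,\infty}$.
> 2. Write each resulting set as an increasing tuple $(d_1,\dots,d_j)$.
> 3. Separately for each length $j$, make passes $i=1,\dots,j$. In pass $i$, group together the tuples that agree outside position $i$, and apply $\mathrm{Descend}_{\ell-1}$ to the $i$-th entries within each group.

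The main algorithm uses the parameters
$$n=\lceil2\log^2w\rceil,\qquad b=\lceil\log n\rceil,\qquad R=\lfloor2\log w/\log\log w\rfloor+1.$$
It also uses a fixed order on $2^{[n]}$ and a fixed function $h:2^{[n]}\to[w^3]$, chosen in Lemma 3.6.

> **Algorithm 3: The composed renaming.**
>
> 1. Apply $\mathrm{Descend}_\ell$, and encode the resulting names as subsets of $[4w]$.
> 2. Apply $\mathrm{Compress}_{4w,\infty}$, and encode the resulting names as subsets of $[n]$.
> 3. For rounds $\rho=1,\dots,R$:
>    - Apply $\mathrm{Compress}_{n,b}$ to the unsettled tokens.
>    - In each occupied bucket $h^{-1}(a)$, *settle* the token with the smallest name by renaming it $(\rho,a)$.
> 4. Apply Lemma 3.2 to the universe $[R]\times[w^3]$.

The encodings are fixed injections on the possible output names, so they cost nothing. We show below that they exist and that Step 3 settles every token.

#### 3.1.3 First Observations

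**Lemma 3.2.** For every $N\ge2$ there is a renaming $f$ of $[N]$ with $f(S)=[|S|]$ and cost $O(\log N)$.

*Proof.* A comparator acts on the indicator vector of the occupied names by moving the larger of two entries to $u$. Use the network of Proposition 2.4 to sort this vector into nonincreasing order. By Observation 2.2, each layer costs at most one and the costs add. ∎

With Observation 2.3, this already gives an explicit assignment function of switching cost $O(\log(wt))$.

**Observation 3.3.** The settling step is a renaming of cost at most one.

*Proof.* Within bucket $a$, a nonempty set $S$ has image $(S\setminus\{\min S\})+(\rho,a)$, which grows with $S$. The only old token that an insertion can rename is the previous minimum. Now apply Observation 2.2(b). ∎

**Lemma 3.4.** For any $n$ and $b$, let $F$ be the image of $S$ under $\mathrm{Compress}_{n,b}$.

(a) An insertion that creates $X$ costs at most $\min\{|X|,b\}$.

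(b) If $b=\infty$, then $F$ is a down-set.

(c) Suppose $X\in F$ has at least $b$ elements, and let $i$ be its $b$-th smallest. Then at least $2^b$ members of $S$ agree with $X$ outside $[i]$.

*Proof.* Let $S_i$ be the set of names after step $i$, with $S_0=S$. Step $i$ alters only the membership of the element $i$.

(a) Step $i$ has zero cost unless the insertion fills one of its comparators. In that case it costs at most one, and the created name contains $i$ and fewer than $b$ elements of $[i-1]$. Later steps preserve the created name's intersection with $[i]$. Hence $i$ is among the $b$ smallest elements of $X$.

(b) We show by induction that $S_i$ is closed under deleting any element of $[i]$. Let $i\notin X$. Then $X\in S_i$ if and only if at least one of $X,X+i$ lies in $S_{i-1}$, and $X+i\in S_i$ if and only if both do. This gives closure under deleting $i$. By induction, both conditions survive the deletion of an element of $[i-1]$ from $X$.

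(c) We claim that if $X\in S_i$ and $j=|X\cap[i]|\le b$, then at least $2^j$ members of $S$ agree with $X$ outside $[i]$. This is clear for $i=0$. If $i\notin X$, then $X$ or $X+i$ lies in $S_{i-1}$, and induction applies. If $i\in X$, then $|X\cap[i-1]|<b$, so the comparator at $X$ was applied and both $X\setminus\{i\}$ and $X$ lie in $S_{i-1}$. Each supplies $2^{j-1}$ members of $S$. The two families differ on $i$, so they are disjoint, proving the claim.

Finally, a name with $b$ elements in $[i]$ is never changed after step $i$. Hence the set $X$ of the statement lies in $S_i$, and the claim applies. ∎

### 3.2 Analyzing the Hashing Rounds

Here $n$ and $b$ are as in Algorithm 3. Set $\beta=2+b\log(n+1)$, so that $\beta=O((\log\log w)^2)$. We first show that capped compression has few possible outputs.

**Lemma 3.5.** For $1\le k\le w$, the $k$-element inputs have at most $2^{\beta k}$ distinct images under $\mathrm{Compress}_{n,b}$.

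*Proof.* Let $F$ be the image of a $k$-element input $S$. A *cell* is a family of the form $\{Y\subseteq[n]:Y\setminus[i]=Z\}$. Any two cells are nested or disjoint. Call a cell *heavy* if it contains at least $2^b$ members of $S$. The minimal heavy cells are disjoint, so there are at most $k/2^b\le k/n$ of them. Choose one set from each, and call it an *anchor*. Every heavy cell contains an anchor.

Let $X\in F$ have at least $b$ elements, the $b$-th smallest being $i$. By Lemma 3.4(c), some anchor $Y$ satisfies $X=(X\cap[i])\cup(Y\setminus[i])$. Attach $X$ to one such anchor. Then $X$ is determined by its anchor and its $b$ smallest elements.

To encode $F$, list its members of size less than $b$, followed by the remaining members grouped by anchor. For each member $X$, record its $\min\{|X|,b\}$ smallest elements, and one bit indicating whether it starts a new group. This has at most $2(n+1)^b$ possibilities per member. Then write the anchors used, in order. They take at most $k$ bits, which we pad to exactly $k$. The encoding determines $F$ and takes at most $(4(n+1)^b)^k=2^{\beta k}$ values. ∎

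**Lemma 3.6.** Let $\delta=(\beta+2)/\log w$. There is a function $h:2^{[n]}\to[w^3]$ such that every image $F$ of $\mathrm{Compress}_{n,b}$ satisfies $|F|-|h(F)|\le\delta|F|$.

*Proof.* Choose $h$ uniformly at random, and fix an image $F$ of size $k\le w$. Reveal its hash values one at a time. Each repeats an earlier value with conditional probability at most $w^{-2}$. The probability of at least $r$ repeats is therefore at most $\binom kr w^{-2r}\le w^{-r}$. Hence $F$ violates the bound with probability at most $w^{-\delta k}=2^{-(\beta+2)k}$. By Lemma 3.5, some image violates it with probability at most $\sum_{k\ge1}4^{-k}<1$. ∎

**Corollary 3.7.** Step 3 of Algorithm 3 settles all tokens and costs $O(\log w)$.

*Proof.* For large $w$ we have $\delta\le(\log w)^{-1/2}$. By Lemma 3.6, at most $\delta^Rw<1$ tokens remain unsettled. By Lemma 3.4(a) and Observation 3.3, the cost is at most $R(b+1)=O(\log w)$. ∎

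### 3.3 Analyzing the Recursion

For a tree $v$, let $e(v)$ be its number of edges. Define its *weight* by $\mu(v)=1$ if $v$ is a single node, and otherwise by
$$\mu(v)=\prod_{i=1}^j(1+\mu(v_i))\qquad\text{for }v=(v_1,\dots,v_j).$$
The edges of a name bound the cost of creating it, while its weight bounds the number of tokens from below.

**Lemma 3.8.** For every $\ell\ge0$, $\mathrm{Descend}_\ell$ is a renaming with the following properties.

(a) An insertion that creates $v$ costs at most $e(v)$.

(b) If $v$ is in the image of $S$, then $\mu(v)\le|S|$.

*Proof.* We use induction on $\ell$, the case $\ell=0$ being immediate. Observation 2.2 shows that $\mathrm{Descend}_\ell$ is a renaming. Write $v=(v_1,\dots,v_j)$.

(a) The compression creates a set of size $j$, at cost at most $j$. Pass $i$ performs one insertion in one group, where it creates $v_i$. The total cost is at most $j+\sum_ie(v_i)=e(v)$.

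(b) Let $F$ be the down-set produced by Step 1, and put $P_i=\prod_{a\le i}(1+\mu(v_a))$. We prove the following claim by induction on $i$, with the convention $d_{j+1}=N+1$.

> If $(v_1,\dots,v_i,d_{i+1},\dots,d_j)$ is present after $i$ passes, then at least $P_i$ sets $Y\subseteq[d_{i+1}-1]$ satisfy $Y\cup\{d_{i+1},\dots,d_j\}\in F$.

For $i=0$, take $Y=\emptyset$. For $i\ge1$, the induction on $\ell$ shows that the group which produced $v_i$ contained at least $\mu(v_i)$ tuples $(v_1,\dots,v_{i-1},d,d_{i+1},\dots,d_j)$. Each has $d<d_{i+1}$, since the unprocessed entries of a tuple are increasing.

By the claim for $i-1$, each such $d$ supplies $P_{i-1}$ suitable sets $Y$ with $\max Y=d$. Now take the smallest such $d$ and delete it from each of its sets. Since $F$ is a down-set, this gives $P_{i-1}$ further suitable sets. They are new because they contain none of the values $d$. Altogether we obtain at least $(\mu(v_i)+1)P_{i-1}=P_i$ sets.

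At $i=j$, the claim gives $\mu(v)\le|F|=|S|$. ∎

Trees of small weight have few edges, and there are not many such trees. The short calculation appears in Appendix A.

**Lemma 3.9.** Let $\ell\ge1$. Every $v\in V_\ell$ with $\mu(v)\le w$ has $e(v)=O(\ell\log w/\log(\ell+1))$. There are at most $2^{4w}$ such trees.

*Proof of Theorem 3.1.* Consider Algorithm 3. By Lemmas 3.8 and 3.9, Step 1 costs $O(\ell\log w/\log(\ell+1))$ and its encoding exists.

Step 2 produces a down-set with at most $w$ members, so each member has at most $\log w$ elements. The step therefore costs at most $\log w$. It has at most $(4w+1)^{\log w}\le2^n$ possible output names, so its encoding exists too.

Steps 3 and 4 cost $O(\log w)$, by Corollary 3.7 and Lemma 3.2, and the final image is $[|S|]$. Summing the costs by Observation 2.2 completes the proof. ∎

## 4 Lower Bounds

Like [LLYZ23], we follow a random sequence of updates and collect a contribution from each time scale. The added difficulty is that a task of large demand can serve as a hub: one worker leaves it for the new task, while the freed worker joins it. We account for hubs with a concave potential.

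Fix an assignment function $\phi$ of switching cost $D$; necessarily $D\ge1$. Let $k=2^q$ be the largest power of two not exceeding $\min\{w,t/2\}$. Call tasks $1,\dots,k$ *sources* and tasks $k+1,\dots,2k$ *sinks*. Let $B$ be a possibly random multiset of $w-k$ tasks, and let $T_0$ consist of $B$ and one additional copy of each source. Order the sources and the sinks uniformly at random, independently of each other and of $B$. Obtain $T_p$ from $T_{p-1}$ by replacing a copy of the $p$-th source with the $p$-th sink.

For an interval $Q=(p,p']$, compare $\phi_{T_p}$ with $\phi_{T_{p'}}$. The *traffic* $g_\tau(Q)$ is the larger of the number of workers leaving task $\tau$ and the number joining it. Traffic is subadditive over consecutive intervals, and $\sum_\tau g_\tau(Q)\le2D$ when $|Q|=1$. Repeatedly halving $(0,k]$ gives the *dyadic intervals*; those of depth $d$ have length $k/2^d$. We write $Q_1,Q_2$ for the first and second halves of $Q$.

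**Lemma 4.1.** Every dyadic interval $Q$ with $|Q|\ge2$ satisfies
$$\mathbb E\sum_\tau\min\{g_\tau(Q_1),g_\tau(Q_2)\}\ge|Q|/4.$$

*Proof.* Condition on $B$ and on the sets of sources and sinks used before $Q$ and during $Q$. This fixes the assignments at both ends of $Q$. For each worker whose task differs between them, draw an arc from its old task to its new one. Out-degree minus in-degree is $1$ at the sources used in $Q$, $-1$ at the sinks used in $Q$, and $0$ elsewhere. We can therefore fix $|Q|$ arc-disjoint paths matching these sources to these sinks.

Call a path *split* if its source is used in $Q_1$ and its sink in $Q_2$. Under our conditioning, each path is split with probability $1/4$.

Within each half, count a worker's move as a *departure* from its old task and an *arrival* at its new one. Also count the removal of a source as an arrival there, and the addition of a sink as a departure from it. Then task $\tau$ has exactly $g_\tau(Q_i)$ arrivals and $g_\tau(Q_i)$ departures in $Q_i$.

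Each path yields a list of events: the removal of its source, then the one or two moves of each of its workers, then the addition of its sink. Every event arrives where the next departs, and different paths share no events. On a split path, some arrival in $Q_1$ is immediately followed by a departure in $Q_2$. Charge the path to the task where this happens. Task $\tau$ receives at most $\min\{g_\tau(Q_1),g_\tau(Q_2)\}$ charges, and the lemma follows. ∎

**Lemma 4.2.** Let $1\le r_0\le\dots\le r_{q-1}$ be integers. Suppose that every dyadic interval $Q$ of depth $d<q$ satisfies
$$\mathbb E\sum_\tau\big(g_\tau(Q_1)-(2^{r_d}-1)\big)_+\le|Q|/8.\tag{1}$$
Then $D\ge\frac1{16}\sum_{d<q}1/r_d$.

*Proof.* Let $\psi_r(x)=\frac1r\sum_{i=0}^{r-1}\min\{x,2^i\}$. This is at most $x$, and is nondecreasing in both $x$ and $r$. For integers $x,y\ge0$,
$$\psi_r(x)+\psi_r(y)-\psi_r(x+y)\ge\frac{\min\{x,y,2^r-1\}}r.\tag{2}$$
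Indeed, suppose $x\le y$. Every index $i$ contributes a nonnegative amount to the left side, and each $i$ with $2^i\le y$ contributes $\min\{x,2^i\}/r$. These powers $2^i$ sum to at least $\min\{y,2^r-1\}$, which gives (2).

Set $r_q=r_{q-1}$, and define
$$\Phi_d=\frac1k\sum_{Q\text{ of depth }d}\ \sum_\tau\mathbb E\,\psi_{r_d}(g_\tau(Q)).$$
Apply (2) with $x=g_\tau(Q_1)$ and $y=g_\tau(Q_2)$. Here $g_\tau(Q)\le x+y$, and $\min\{x,y,M\}\ge\min\{x,y\}-(x-M)_+$ for every $M$. Lemma 4.1 and (1) then give
$$\Phi_{d+1}-\Phi_d\ge\frac1{kr_d}\sum_{Q\text{ of depth }d}\Big(\frac{|Q|}4-\frac{|Q|}8\Big)=\frac1{8r_d}.$$
Sum over $d$, using $\Phi_0\ge0$ and $\Phi_q\le2D$. ∎

When $w\gg t$, large demands are unavoidable. The next lemma shows that large traffic can still be avoided, by choosing $B$ according to $\phi$.

**Lemma 4.3.** If $w\ge3t$, there is a distribution of $B$ under which every interval $Q$ satisfies $\sum_\tau\mathbb E\,g_\tau(Q)^2\le32tD^2$.

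A fixed point argument makes all expected traffic small, and the Efron–Stein inequality controls the variances. Appendix B gives the proof, together with that of the next lemma.

**Lemma 4.4.** $D\ge\min\{w,L-3\}$.

*Proof of Theorem 1.4.* It suffices to prove each of the three terms separately. The last follows from Lemma 4.4 and $D\ge1$.

For the first, spread $B$ as evenly as possible over the tasks. Every demand, and hence every traffic, is at most $\lceil w/t\rceil+1$. So (1) holds with all $r_d=\lceil\log(\lceil w/t\rceil+2)\rceil$. Since $q=\Omega(\log m)$, Lemma 4.2 gives the first term.

This implies the second term when $w<3t$, so assume $w\ge3t$. Then $k>t/4$. Choose $B$ by Lemma 4.3, and let $r_d=d+9+\lceil2\log D\rceil$. Then $M=2^{r_d}-1$ is at least $2^{d+8}D^2$. Since $(x-M)_+\le x^2/(4M)$, the left side of (1) is at most
$$\frac{8tD^2}{M}\le\frac{t}{2^{d+5}}\le\frac{|Q|}8.$$
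Lemma 4.2 gives $16D\ge\sum_{d<q}1/(d+r_0)\ge\ln(1+q/r_0)$. Thus $q\le r_0e^{16D}=e^{O(D)}$, and $D=\Omega(\log\log t)$. ∎

*Proof of Theorem 1.2.* Here $L\le\ell$ and $w/t\le1/c$, so Theorems 1.3 and 1.4 give matching bounds. Bounded values of $w$ are trivial. ∎

## 5 Applications

We give two consequences of the upper bound. In both, the previous deterministic guarantee was a product of two logarithms [BKP+22].

### 5.1 Deterministic History-Independent Allocation

A *stateless*, or strongly history-independent, allocator places a set of at most $w$ keys from $[N]$ into $w$ slots. The layout may depend only on the current set and on fixed random bits. For $N\ge3w$, every such allocator must move $\Omega(\log w)$ keys in expectation on some update [LLYZ23, §9.2]. Theorem 3.1 matches this without randomness.

**Corollary 5.1.** Fix $\ell$, and let $N\le\mathrm{tow}_\ell(w)$. There is a deterministic stateless allocator that stores every set $S$ in the first $|S|$ slots and moves $O(\log w)$ keys on every insertion or deletion.

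In particular, the guarantee holds even when updates are chosen after seeing the layout.

### 5.2 Densification into Hamming Space

Berger et al. embedded the weight-$k$ vectors of $\{0,1\}^n$ into the Hamming space $[n]^k$ with distortion $O(\log n\log k)$, and left open whether this is optimal. It is not.

**Corollary 5.2.** For $2\le k\le n$, such an embedding exists with distortion $O(\log k\cdot\log^*n)$. For $n\le\mathrm{tow}_\ell(k)$ with $\ell$ fixed, the distortion is $O(\log k)$.

*Proof.* Map a vector with support $T$ to $(\phi_T(1),\dots,\phi_T(k))$, where $\phi$ has switching cost $s(k,n)$. Two vectors at distance $2d$ are joined by $d$ replacements, so their images are at distance at most $d\cdot s(k,n)$. The distance is at least $d$, since the workers on the $d$ removed tasks must move. Now apply Theorem 1.3. ∎

## 6 Summary and Open Questions

We showed that the optimal switching cost is $\Theta(\log w)$ from $t=\Omega(w)$ up to any fixed tower in $w$, and $\Theta(\min\{w,L\})$ for towers of height $L\ge w^{\Omega(1)}$.

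Two regimes remain open. For growing $L=w^{o(1)}$, our bounds are $\Omega(\log w+L)$ and $O(L\log w/\log L)$, and we do not know whether the two costs add or multiply. For $t=o(w)$, the lower bound of Theorem 1.4 does not in general match the upper bound $\min\{t-1,O(\log w)\}$.

Our results count moves and make no claim about running time. The function $h$ of Lemma 3.6 is obtained by the probabilistic method, and it would be useful to have an explicit replacement.

## Appendix A: Deferred Proof of Section 3

*Proof of Lemma 3.9.* Every tree $u$ satisfies $\mu(u)\ge e(u)+1$. This follows by induction, because
$$\prod_i(1+\mu(u_i))\ge1+\sum_i\mu(u_i)\ge1+\sum_i(e(u_i)+1)=1+e(u).$$

Identify each node with the subtree below it. If $A$ is a set of non-root nodes of $v$, none an ancestor of another, then
$$\mu(v)\ge\prod_{u\in A}(1+\mu(u)).$$
Indeed, for each child $v_i$ of the root, the factor $1+\mu(v_i)$ is at least the product over the nodes of $A$ in its subtree. This is immediate if $v_i\in A$, and holds by induction otherwise.

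Let $A_a$ be the set of non-root nodes whose subtrees have height exactly $a$. No one of these is an ancestor of another, and each has weight at least $a+1$. Hence $(a+2)^{|A_a|}\le w$, and
$$e(v)=\sum_{a=0}^{\ell-1}|A_a|\le\sum_{a=0}^{\ell-1}\frac{\log w}{\log(a+2)}=O\Big(\frac{\ell\log w}{\log(\ell+1)}\Big).$$

For the count, $v$ has fewer than $w$ edges, so it has at most $\sum_{j<w}4^j\le4^w$ possible shapes. Only its nodes at depth $\ell$ carry labels, and there are at most $|A_0|\le\log w$ of them. The number of trees is thus at most $4^w\cdot w^{\log w}\le2^{4w}$. ∎

## Appendix B: Deferred Proofs of Section 4

*Proof of Lemma 4.3.* Let $\Delta=\{x\in\mathbb R^t_{\ge0}:\sum_\tau x_\tau=w-2t\}$. For $x\in\Delta$, define $B$ as follows. Draw independent uniform $\theta_\tau\in[0,1)$, and take $\lfloor x_\tau+\theta_\tau\rfloor$ copies of each task $\tau$. This gives between $w-3t$ and $w-t$ copies in total. Pad to size $w-k$ with an initial segment of the cyclic sequence $1,\dots,t,1,\dots,t,\dots$. The padding adds at most three copies of any task.

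**Means.** Let $u_\tau(x)=\sum_{p=1}^k\mathbb E\,g_\tau((p-1,p])$. The distribution of $B$ depends continuously on $x$, so $u$ is continuous. Moreover, $\sum_\tau u_\tau(x)\le2Dk\le Dt$.

By Brouwer's theorem, some $x\in\Delta$ equals the Euclidean projection of $x-u(x)$ onto $\Delta$. Fix this $x$. It satisfies $\langle u(x),y-x\rangle\ge0$ for all $y\in\Delta$. Therefore $x_\tau>0$ only where $u_\tau(x)$ is smallest, and there $u_\tau(x)\le D$.

For these tasks, subadditivity gives $\mathbb E\,g_\tau(Q)\le D$. A task with $x_\tau=0$ has demand at most four in every $T_p$, so $g_\tau(Q)\le4$. In either case $\mathbb E\,g_\tau(Q)\le4D$, and so
$$\sum_\tau(\mathbb E\,g_\tau(Q))^2\le16tD^2.$$

**Variances.** Generate the two random orders by giving each source and each sink an independent uniform key in $[0,1]$. Together with the $\theta_\tau$, this makes $t+2k\le2t$ independent variables. Resampling one of them turns each $T_p$ into an equal or adjacent multiset. At each end of $Q$, at most $D$ workers therefore change tasks, and each affects two tasks. Hence the vector $(g_\tau(Q))_\tau$ moves by at most $4D$ in $\ell_1$, and so also in $\ell_2$. Summing Proposition 2.5 over $\tau$ gives
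$$\sum_\tau\mathrm{Var}(g_\tau(Q))\le\tfrac12\cdot2t\cdot(4D)^2=16tD^2.$$
Adding the two bounds proves the lemma. ∎

*Proof of Lemma 4.4.* We use the standard bound for shift graphs [EH68]. If the increasing $r$-tuples over $[N]$ are colored with $c$ colors and $N>\mathrm{tow}_{r-1}(c)$, then there are $x_0<\dots<x_r$ such that $(x_0,\dots,x_{r-1})$ and $(x_1,\dots,x_r)$ have the same color.

For $r=1$ this is the pigeonhole principle. For $r>1$, color each $(r-1)$-tuple by the set of colors of its extensions to the right. By induction, there are $x_0<\dots<x_{r-1}$ such that $(x_0,\dots,x_{r-2})$ and $(x_1,\dots,x_{r-1})$ receive the same set. The color of $(x_0,\dots,x_{r-1})$ belongs to this set, which provides $x_r$.

Now let $r=\min\{w,L-3\}$, and assume $r\ge1$. Complete each increasing $r$-tuple over $[t-1]$ to a multiset by adding $w-r$ copies of task $t$. Color the tuple by the sequence of workers assigned to its entries. This uses at most $w^w\le\mathrm{tow}_2(w)$ colors, while $t-1\ge\mathrm{tow}_{L-1}(w)>\mathrm{tow}_{r+1}(w)$. We obtain two adjacent multisets such that, for each $i\in[r]$, the worker on $x_{i-1}$ in the first is on $x_i$ in the second. Hence $D\ge r$. ∎
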